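\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal General Factors and Jump System Intersection:\\ A Short Proof by Filling Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudycz and Paluch proved that an optimal general factor of a graph can be found in polynomial time
when no degree constraint skips two consecutive values.
Kobayashi extended this theorem to the intersection of a jump system with a product of one-dimensional jump systems,
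assuming a strong exchange property (SBO) and an oracle for parity constraints.
In this paper, we give a short proof of Kobayashi's theorem.
The case analysis in the earlier proofs is replaced by an induction that restores the skipped values one at a time.
The proof does not need the SBO property, and the number of oracle calls does not depend on the objective function.
It also applies to the valuated problem, and hence gives a strongly polynomial algorithm for weighted general factors.
\end{abstract}

\section{Introduction}

\subsection{General Factor Problem}

Let $G=(V,E)$ be a graph with a set $B(v)\subseteq\Z$ of allowed degrees at each vertex $v$.
A set $F\subseteq E$ is a \emph{$B$-factor} if its degree vector $d_F$ satisfies $d_F(v)\in B(v)$ for all $v\in V$.
Deciding whether a $B$-factor exists is NP-hard~\cite{Lovasz}.
Cornu\'ejols~\cite{Cornuejols} showed that it becomes tractable when every $B(v)$ has \emph{gaps of length at most one},
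meaning that successive elements of $B(v)$ differ by one or two.
An important special case is that of \emph{parity intervals}, the sets $\{\alpha,\alpha+2,\dots,\beta\}$,
for which even the weighted problem reduces to matching~\cite{Schrijver}.

For arbitrary constraints with gaps of length at most one, Dudycz and Paluch~\cite{DP} showed that local search
finds a $B$-factor of maximum size, or of maximum weight, in polynomial time.
Their bound depends on the bit length of the weights.
Strongly polynomial algorithms were given for restricted constraints by Szab\'o~\cite{Szabo} and by Shao and \v{Z}ivn\'y~\cite{SZ}.
The latter allow intervals, parity intervals, and translates of $\{0,1,3\}$ and $\{0,2,3\}$.

\subsection{Jump System Intersection}

Let $V$ be a set of $n$ elements.
For $x,y\in\Z^V$, an \emph{$(x,y)$-step} is a vector $s\in\Z^V$ with $\|s\|_1=1$ such that $x+s$ is closer to $y$ than $x$ is, in the $\ell_1$-norm.
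A \emph{jump system}~\cite{BC} is a non-empty set $J\subseteq\Z^V$ obeying the following axiom.
\begin{description}
\item[(JUMP)] If $x,y\in J$ and $s$ is an $(x,y)$-step, then $J$ contains $x+s$, or $x+s+t$ for some $(x+s,y)$-step $t$.
\end{description}
The jump systems in $\Z$ are the non-empty sets with gaps of length at most one.
Borrowing a term from Seb\H{o}~\cite{Sebo}, we call a direct product $B=\prod_{v\in V}B(v)$ of finite one-dimensional jump systems a \emph{sponge}.
Kobayashi~\cite{Kobayashi} introduced the following problem.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Jump System Intersection}\\
\textbf{Input:} A jump system $J\subseteq\Z^V$, a sponge $B\subseteq\Z^V$, and $c\in\Z^V$.\\
\textbf{Task:} Maximize $c^\top x$ over $x\in J\cap B$.}}
\end{center}

Taking $J=\{d_F\mid F\subseteq E\}$ and $c=\mathbf 1$ gives the problem of finding a largest $B$-factor.
In general the problem contains matroid parity, so further assumptions are needed.
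The main theorem of~\cite{Kobayashi} reads as follows.

\begin{theorem}[Kobayashi~\cite{Kobayashi}]\label{thm:K}
\textsc{Jump System Intersection} is solvable in time polynomial in
$L:=\sum_{v\in V}\sum_{\alpha\in B(v)}\log(|\alpha|+1)+\sum_{v\in V}\log(|c(v)|+1)$
under the following assumptions.
\begin{enumerate}
\item[(C1)] A point $x_0\in J\cap B$ is supplied.
\item[(C2)] $J$ has the SBO property: for all $x,y\in J$ one can write $y-x=p_1+\dots+p_\ell$,
with $p_i\in\Z^V$, $\|p_i\|_1=2$ and $2\ell=\|y-x\|_1$, so that $x+\sum_{i\in I}p_i\in J$ for all $I\subseteq\{1,\dots,\ell\}$.
\item[(C3)] An oracle, given a direct product $B'$ of parity intervals, returns a maximizer of $c^\top x$ over $J\cap B'$ (or reports that this set is empty).
\end{enumerate}
\end{theorem}

Kobayashi's proof simplifies that of~\cite{DP}, and it is the simplest earlier proof we know.
It reduces the analysis of local search to an exchange lemma, shrinks a minimal counterexample to that lemma to at most four coordinates,
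and then examines the possible configurations.
Seb\H{o}~\cite{Sebo} has recently presented a short solution of the feasibility problem for general factors, together with an extension to jump systems.
For the optimization problem he refers to~\cite{DP,Kobayashi}.

\subsection{Our Contribution: Induction on Holes}

We give a short, self-contained proof of the following statement, which contains Theorem~\ref{thm:K}.

\begin{theorem}\label{thm:main}
Under (C1) and (C3) alone, \textsc{Jump System Intersection} can be solved with $O(n^2\sum_{v\in V}|B(v)|)$ oracle calls
and in time polynomial in $L$.
\end{theorem}

The proof uses the distance $\dist_B$ of~\cite{Kobayashi}, which counts the pairs of consecutive allowed values between two points.
Our key lemma says that two adjacent points of $J\cap B$, such as consecutive points on an edge of its convex hull, are at distance at most two.
To see why, add one missing value to some $B(v)$ between the two points.
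This raises their distance by exactly two, while the edge between them is replaced by at most two edges.
By induction, the original distance is at most $2+2-2$.

Our algorithm starts from the sponge $\{x_0\}$ and enlarges it to $B$ by one value at a time, restoring optimality by a single local search after each enlargement.
The neighborhood searched is the one in~\cite{DP,Kobayashi}.
The idea of admitting one more value and re-optimizing once is due to Shao and \v{Z}ivn\'y~\cite{SZ},
who justified it for their class of degree constraints by a structural analysis of subcubic graphs.
What is new here is the induction on missing values, which justifies this step for all jump systems and all sponges.
It also shows that the original local search is correct (Remark~\ref{rem:local}).

The same proof gives the valuated theorem of~\cite{Kobayashi} under a weaker hypothesis (Theorem~\ref{thm:val}).
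Consequently, the weighted general factor problem has a strongly polynomial algorithm (Theorem~\ref{thm:factor}),
which answers a question in~\cite[Section~7]{Kobayashi}.

\subsection{Organization}

Section~\ref{sec:pre} defines distance and adjacency.
Section~\ref{sec:alg} derives Theorem~\ref{thm:main} from the key lemma, which is proved in Section~\ref{sec:key}.
The remaining sections are not needed for the main theorem:
Sections~\ref{sec:val} and~\ref{sec:factor} treat the valuated problem and weighted factors, and Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:pre}

For $x,y\in\Z^V$, let $[x,y]$ be the set of $z\in\Z^V$ such that $z(v)$ lies between $x(v)$ and $y(v)$, inclusive, for every $v\in V$.
On this box, the functions $z\mapsto|z(v)-x(v)|$ and $z\mapsto\|z-x\|_1$ agree with affine functions, and we treat them as such.

Let $B$ be a sponge.
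A \emph{hole} of $B$ is a pair $(u,\tau)$ with $u\in V$, $\tau\in\Z\setminus B(u)$ and $\min B(u)<\tau<\max B(u)$.
Then $\tau\pm1\in B(u)$.
\emph{Filling} the hole means adding $\tau$ to $B(u)$; the result is a sponge with one hole fewer.

For $x,y\in B$, let $\dist_B(x,y)$ be the number of pairs $(v,\alpha)$ such that both $\alpha$ and $\alpha+1$ belong to $B(v)$
and lie between $x(v)$ and $y(v)$, inclusive.
Three properties follow directly.
\begin{enumerate}
\item[(D1)] If $[x,y]\subseteq B$, then $\dist_B(x,y)=\|x-y\|_1$.
\item[(D2)] If $z\in B\cap[x,y]$, then $\dist_B(x,y)=\dist_B(x,z)+\dist_B(z,y)$.
\item[(D3)] If $B^+$ arises by filling a hole $(u,\tau)$ with $\tau$ between $x(u)$ and $y(u)$, then $\dist_{B^+}(x,y)=\dist_B(x,y)+2$.
The new pairs are $(u,\tau-1)$ and $(u,\tau)$.
\end{enumerate}

Let $S\subseteq J$. We call distinct points $x,y\in S$ \emph{adjacent in $S$} if some affine function $g\colon\R^V\to\R$ satisfies
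\begin{equation}\label{eq:adj}
g(x)=g(y)>g(z)\qquad\text{for all } z\in (S\cap[x,y])\setminus\{x,y\}.
\end{equation}
The next lemma establishes adjacency by tilting a function along one coordinate.

\begin{lemma}\label{lem:tilt}
Let $x,y\in S$ with $x(u)\ne y(u)$, and let $g$ be an affine function with $g(x)\le g(y)$.
Suppose that every $z\in(S\cap[x,y])\setminus\{x,y\}$ satisfies
\[
g(z)<g(y)\ \text{ if } z(u)=y(u),\qquad\quad g(z)<g(x)\ \text{ if } z(u)\ne y(u).
\]
Then $x$ and $y$ are adjacent in $S$.
\end{lemma}

\begin{proof}
Put $h(z):=g(z)-\lambda|z(u)-x(u)|$, where $\lambda\ge0$ is chosen so that $h(y)=h(x)$.
Let $z$ be as in the statement.
If $z(u)=y(u)$, then $h(z)-h(y)=g(z)-g(y)<0$.
Otherwise, $h(z)\le g(z)<g(x)=h(x)$.
Thus $h$ satisfies~\eqref{eq:adj}.
\end{proof}

\section{Algorithm and Correctness}\label{sec:alg}

Algorithm~\ref{alg} maintains a sponge $A\subseteq B$ and an optimal point $x$ of $J\cap A$.
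Each $A(v)$ is always a block of successive elements of $B(v)$, so $A$ is indeed a sponge.

\begin{algorithm}
\KwInput{$B$, $c$, $x_0$, and the oracle of (C3).}
\KwOutput{A maximizer of $c^\top x$ over $J\cap B$.}
$x\gets x_0$, and $A(v)\gets\{x_0(v)\}$ for all $v\in V$\;
\While{$A(u)\ne B(u)$ for some $u\in V$}{
  Add to $A(u)$ the next element of $B(u)$ above $\max A(u)$ or below $\min A(u)$\;
  Replace $x$ by a maximizer of $c^\top z$ over $\{z\in J\cap A\mid \dist_A(x,z)\le2\}$\;
}
\Return{$x$}
\caption{Growing the sponge}\label{alg}
\end{algorithm}

The analysis rests on the following key lemma, proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $J$ be a jump system and $B$ a sponge. If $x$ and $y$ are adjacent in $J\cap B$, then $\dist_B(x,y)\le2$.
\end{lemma}

It implies that admitting one new value moves the optimum only a short distance.

\begin{lemma}\label{lem:prox}
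Let $A$ and $A'$ be sponges, where $A'$ arises by adding one new integer $\beta$ to $A(u)$.
If $x$ maximizes $c^\top z$ over $J\cap A$, then some maximizer $y$ over $J\cap A'$ satisfies $\dist_{A'}(x,y)\le2$.
\end{lemma}

\begin{proof}
Let $y$ be a maximizer over $J\cap A'$ with $\|y-x\|_1$ minimum. We may assume that $y\ne x$.
Then $c^\top y>c^\top x$, so $y\notin A$, and hence $y(u)=\beta\ne x(u)$.

Let $z\in(J\cap A'\cap[x,y])\setminus\{x,y\}$.
Since $z$ is closer to $x$ than $y$ is, we have $c^\top z<c^\top y$.
If $z(u)\ne\beta$, then $z\in A$, so $c^\top z\le c^\top x$.
Therefore, for small $\varepsilon>0$, the function $g(z):=c^\top z-\varepsilon\|z-x\|_1$ satisfies the hypotheses of Lemma~\ref{lem:tilt} with $S=J\cap A'$.
Thus $x$ and $y$ are adjacent in $J\cap A'$, and Lemma~\ref{lem:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially $x$ is the only point of $J\cap A$.
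By Lemma~\ref{lem:prox}, $x$ is optimal in $J\cap A$ after every iteration.
After $\sum_{v\in V}(|B(v)|-1)$ iterations we have $A=B$, so the output is optimal.

Line 4 is implemented as in~\cite{DP,Kobayashi}.
Cut each $A(v)$ between $\alpha$ and $\alpha+1$ whenever both belong to it, and number the pieces from left to right.
The pieces are parity intervals, and $\dist_A(x,z)$ is the $\ell_1$-distance between the vectors of piece numbers of $x$ and $z$.
Hence $\{z\in A\mid\dist_A(x,z)\le2\}$ is a union of $O(n^2)$ direct products of parity intervals.
We call the oracle on each of them and keep the best answer.

This gives the stated number of calls. The remaining work consists of listing these products and comparing values $c^\top z$ with $z\in B$.
Coordinates with $B(v)=\{0\}$ can be ignored, and the others satisfy $\sum_v|B(v)|=O(L)$, so the time is polynomial in $L$.
\end{proof}

\begin{remark}\label{rem:local}
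\normalfont
Lemma~\ref{lem:key} also handles the algorithm of~\cite{DP,Kobayashi}, which repeats line 4 with $A=B$ until no improvement occurs.
Let $x\in J\cap B$ be non-optimal and let $x^*$ be optimal.
Among the points $y\in(J\cap B\cap[x,x^*])\setminus\{x\}$ that maximize $c^\top(y-x)/\|y-x\|_1$, take one closest to $x$, and let $\rho>0$ be its ratio.
The function $c^\top z-\rho\|z-x\|_1$ shows that $x$ and $y$ are adjacent in $J\cap B$, so $\dist_B(x,y)\le2$.
Moreover, $c^\top(y-x)\ge\rho\ge c^\top(x^*-x)/\|x^*-x\|_1$.
As $\|x^*-x\|_1\le2\sum_v|B(v)|$, the gap to the optimum shrinks geometrically, and polynomially many iterations suffice.
\end{remark}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\subsection{When the Box Contains No Hole}

We begin with a form of the known fact that a locally optimal point for a linear function on a jump system is globally optimal (cf.~\cite{AFN,BC}).
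This is the only place where (JUMP) is applied to $J$.

\begin{lemma}\label{lem:base}
If $x$ and $y$ are adjacent in $J$, then $\|x-y\|_1\le2$.
\end{lemma}

\begin{proof}
Let $g(z)=a^\top z+b$ satisfy~\eqref{eq:adj} with $S=J$.
Among all $(x,y)$-steps and $(y,x)$-steps, choose $s$ maximizing $a^\top s$. By symmetry, we may assume that $s$ is an $(x,y)$-step.
The $(y,x)$-steps are the negatives of the $(x,y)$-steps, so $a^\top s\ge|a^\top t|$ for every $(x,y)$-step $t$.
By (JUMP), $J\cap[x,y]$ contains a point $z\ne x$ of the form $x+s$ or $x+s+t$, where $t$ is an $(x,y)$-step.
In both cases $g(z)\ge g(x)$, so~\eqref{eq:adj} forces $z=y$.
\end{proof}

\subsection{Filling a Hole}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on the number of holes of $B$.
If $[x,y]\subseteq B$, which is the case when $B$ has no holes, then $x$ and $y$ are adjacent in $J$, and we are done by Lemma~\ref{lem:base} and (D1).

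Otherwise, $B$ has a hole $(u,\tau)$ with $\tau$ strictly between $x(u)$ and $y(u)$.
Fill it to obtain $B^+$, and let
\[
Z:=\{z\in J\cap B^+\cap[x,y]\mid z(u)=\tau\}
\]
be the set of points that this adds to $J\cap B\cap[x,y]$.
Let $g$ satisfy~\eqref{eq:adj} with $S=J\cap B$.
We may assume that $g$ takes distinct values on $Z$.
Indeed, first add a small generic linear function to $g$, and then add a small multiple of $z(u)$, which is constant on $Z$, to restore $g(x)=g(y)$.
The finitely many strict inequalities in~\eqref{eq:adj} are preserved.

If $g(z)<g(x)$ for all $z\in Z$, then $x$ and $y$ remain adjacent in $J\cap B^+$, and $\dist_B(x,y)\le\dist_{B^+}(x,y)\le2$ by induction.

Otherwise, the unique maximizer $z^*$ of $g$ on $Z$ satisfies $g(z^*)\ge g(x)=g(y)$.
Consider any $z\in(J\cap B^+\cap[x,z^*])\setminus\{x,z^*\}$, and note that $[x,z^*]\subseteq[x,y]\setminus\{y\}$.
If $z(u)=\tau$, then $z\in Z$, so $g(z)<g(z^*)$.
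If $z(u)\ne\tau$, then $z\in B$, so $g(z)<g(x)$ by~\eqref{eq:adj}.
By Lemma~\ref{lem:tilt}, $x$ and $z^*$ are adjacent in $J\cap B^+$.
By symmetry, so are $y$ and $z^*$.
Now (D3), (D2) and the induction hypothesis give
\[
\dist_B(x,y)=\dist_{B^+}(x,z^*)+\dist_{B^+}(z^*,y)-2\le 2+2-2=2.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:K}.

\section{Extension to Valuated Problem}\label{sec:val}

We now maximize a function $f\colon J\to\R$, which we assume can be evaluated, over $J\cap B$.
Put $f=-\infty$ outside $J$.
We use Murota's axiom for M-concave functions on jump systems~\cite{Murota}.
\begin{description}
\item[(M-JUMP)] If $x,y\in J$ and $s$ is an $(x,y)$-step, then $f(x+s+t)+f(y-s-t)\ge f(x)+f(y)$ for some $(x+s,y)$-step $t$.
\end{description}
The valuated theorem of Kobayashi~\cite[Theorem~5.1]{Kobayashi} assumes a valuated form of the SBO property, which implies (M-JUMP)~\cite[Remark~5.4]{Kobayashi}.
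It is therefore contained in the following.

\begin{theorem}\label{thm:val}
Suppose that $f$ satisfies (M-JUMP), that a point $x_0\in J\cap B$ is supplied,
and that an oracle maximizes $f$ over $J\cap B'$ for any direct product $B'$ of parity intervals.
Then Algorithm~\ref{alg}, with $f(z)$ in place of $c^\top z$, maximizes $f$ over $J\cap B$.
It makes $O(n^2\sum_{v\in V}|B(v)|)$ oracle calls, evaluations of $f$, and comparisons of values of $f$,
and its remaining work is polynomial in the size of $B$.
\end{theorem}

\begin{proof}
In the definition of adjacency and in Lemma~\ref{lem:tilt}, let $g$ range over the functions $f+h$ with $h$ affine.
The proofs of Lemmas~\ref{lem:tilt}, \ref{lem:key} and~\ref{lem:prox} change a function only by adding affine terms.
So these proofs, and that of Theorem~\ref{thm:main}, remain valid with $f(z)$ in place of $c^\top z$, once Lemma~\ref{lem:base} is reproved.

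Suppose that $g=f+h$ satisfies~\eqref{eq:adj} with $S=J$ and that $\|x-y\|_1>2$.
Take any $(x,y)$-step $s$, and let $t$ be given by (M-JUMP).
Both $x+s+t$ and $y-s-t$ lie in $(J\cap[x,y])\setminus\{x,y\}$.
The affine terms cancel, so $g(x+s+t)+g(y-s-t)\ge g(x)+g(y)$. This contradicts~\eqref{eq:adj}.
\end{proof}

\section{Weighted General Factor Problem}\label{sec:factor}

Here we use two classical algorithms.
First, if all gaps have length at most one, then one can find a $B$-factor, or decide that none exists, in polynomial time~\cite{Cornuejols}.
Second, if every $B(v)$ is a parity interval, then the same is true of a maximum-weight $B$-factor, in strongly polynomial time,
by reduction to weighted matching~\cite[Chapter~35]{Schrijver}.

\begin{theorem}\label{thm:factor}
Let $G=(V,E)$ be a graph with weights $w\colon E\to\mathbb Q$, and let every $B(v)$ have gaps of length at most one.
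Then a maximum-weight $B$-factor, if there is one, can be found in strongly polynomial time.
\end{theorem}

\begin{proof}
We may assume that $B(v)\subseteq\{0,\dots,d_E(v)\}$, so that $\sum_v|B(v)|\le2|E|+n$.
On $J:=\{d_F\mid F\subseteq E\}$, define $f(x):=\max\{w(F)\mid F\subseteq E,\ d_F=x\}$.

This function satisfies (M-JUMP)~\cite{Murota}; we recall the alternating trail argument.
Let $F$ and $F'$ attain $f(x)$ and $f(y)$.
At each vertex $v$, pair as many ends of edges of $F\setminus F'$ as possible with ends of edges of $F'\setminus F$.
Exactly $|x(v)-y(v)|$ ends stay unpaired, all from the set with the larger degree at $v$.
Given an $(x,y)$-step $s$, start from an unpaired end at the vertex where $s$ is nonzero, and follow edges and pairs until another unpaired end is reached.
The resulting trail $T$ satisfies $d_{F\triangle T}=x+s+t$ and $d_{F'\triangle T}=y-s-t$ for an $(x+s,y)$-step $t$.
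Since $w(F\triangle T)+w(F'\triangle T)=w(F)+w(F')$, (M-JUMP) follows.

The first classical algorithm provides $x_0$.
The second provides the oracle and, when applied to a single point, evaluates $f$ and returns an edge set attaining the value.
By Theorem~\ref{thm:val}, $O(n^2(|E|+n))$ runs of it produce a maximum-weight $B$-factor.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that, for any jump system and given one feasible point, optimization over its intersection with a sponge reduces to the case of parity intervals.
Thus the SBO property plays no role in the reduction, and the difficulty of \textsc{Jump System Intersection} lies entirely in (C1) and (C3).
It would be interesting to find further jump systems for which these two conditions can be met efficiently.
Another question is whether successive iterations of Algorithm~\ref{alg} can share their matching computations, to give a faster algorithm for weighted general factors.

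\end{document}
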